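# A sharp entropic inequality for spin tomograms of large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shannon entropy of a spin tomogram, averaged over all quantization directions, is studied. It is proved that for all sufficiently large spins this entropy is minimal exactly on the spin coherent states. The minimum is given in closed form, and the excess entropy controls the distance to the coherent states. The same result is obtained for $N$ bosons counted after a random interferometer with any fixed number of modes. The universal integral inequality for optical tomograms is the limit $N\to\infty$ of these inequalities. The case of spin one is solved explicitly.

## 1. Introduction

A quantum state can be specified by measurable probability distributions, its tomograms. For a light mode, these are the distributions $w(X,\theta)$ of the homodyne quadratures [1]. For a spin $j$, they are the distributions $w(m,\vec n)$ of the spin projection on a direction $\vec n$ [2]. Each tomogram has a Shannon entropy depending on the setting of the apparatus [3].

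Man'ko and Man'ko [4] treated the setting as one more random variable and called the joint distribution a modified tomogram. Integrating the Hirschman–Beckner relation [5, 6] over the phase, they obtained a universal inequality for the wave function, equivalent to

$$\frac1{2\pi}\int_0^{2\pi}S(\theta)\,d\theta\ \ge\ \frac12\ln\pi e,\qquad S(\theta)=-\int w(X,\theta)\ln w(X,\theta)\,dX. \tag{1}$$

It was tested experimentally in [7]. For modified spin tomograms, [4] gives only subadditivity conditions.

The known relations for spins do not supply a sharp counterpart of (1). The bound $\frac12\ln(2j+1)$ of [8] concerns the average over the whole group $U(2j+1)$, and not over rotations. The Maassen–Uffink relation [9] for perpendicular axes gives at most $\frac14\ln\pi j+o(1)$ for the direction average. Relations for two or three spin components were studied in [10, 11]. The Lieb–Solovej theorem [12] shows that coherent states minimize the contribution of $m=\pm j$, but it does not control the other projections. Indeed, for $j=1$ the coherent states *maximize* the contribution of $m=0$.

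The aim of this paper is to prove that there are $j_0$ and $c>0$ such that every pure state of spin $j\ge j_0$ satisfies

$$-\int\frac{d\vec n}{4\pi}\sum_{m=-j}^{j}w(m,\vec n)\ln w(m,\vec n)\ \ge\ j-\frac1{2j+1}\sum_{k=0}^{2j}\ln\binom{2j}{k}+c\,(1-F). \tag{2}$$

Here $F$ is the largest fidelity of the state with a spin coherent state, and coherent states give equality. We prove (2) together with its extension to any number of bosonic modes. To our knowledge, these inequalities are new.

The strategy combines a local estimate with a compactness argument, as in [13]. The constants $j_0$ and $c$ are therefore not explicit. The proof uses the Hirschman–Beckner relation, so it extends (1) to finite systems and is not an independent proof of (1).

## 2. Tomographic entropies of spins and bosons

Fix $d\ge1$ and consider $N\ge1$ bosons in the modes $0,1,\dots,d$. Their state space $\mathcal H_N$ has dimension $D_N=\binom{N+d}{d}$ and occupation basis $|k\rangle=|k_0,\dots,k_d\rangle$. For $u\in U(d+1)$ we write $u\psi$ for $u^{\otimes N}\psi$, and $du$ for the normalized Haar measure. The tomogram and its mean entropy are

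$$w_\psi(k,u)=|\langle k|u\psi\rangle|^2,\qquad \bar S(\psi)=-\int\sum_k w_\psi\ln w_\psi\,du .$$

For $d=1$ and $N=2j$, the quantity $\bar S$ is the left side of (2).

The coherent states are the vectors $u\Omega$, where $\Omega=|N,0,\dots,0\rangle$. Put

$$S_N=\bar S(\Omega),\qquad \Delta(\psi)=\bar S(\psi)-S_N,\qquad F(\psi)=\max_u|\langle u\Omega|\psi\rangle|^2 .$$

Let $\hat n$ count the particles outside mode $0$. We call its eigenvalues *levels*, and write $\psi^{\le R}$ and $\psi^{>R}$ for the parts of $\psi$ at levels at most $R$ and above $R$, where $R\ge1$. Constants denoted by $C$ depend only on $d$ and on the indicated parameters, never on $N$.

### 2.1 The coherent tomogram as a reference distribution

Let $\mathbb E$ denote the average over the modified tomogram $w_\Omega(k,u)\,du$. Given $u$, the vector $k$ counts independent labels $a_1,\dots,a_N$ with probabilities $p_a=|u_{a0}|^2$. Define

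$$f_\psi=\frac{\langle k|u\psi\rangle}{\langle k|u\Omega\rangle},\qquad g=N^{d/2}\,w_\Omega .$$

Then $w_\psi=|f_\psi|^2w_\Omega$ and $\mathbb E|f_\psi|^2=\|\psi\|^2$.

The substitution $u\to u\,\mathrm{diag}(1,e^{i\theta},\dots,e^{i\theta})$ preserves $\mathbb E$ and multiplies the part of $f_\psi$ at level $l$ by $e^{il\theta}$. Hence

$$\mathbb E f_\phi=\mathbb E f_\phi^2=0\qquad\text{for }\phi\perp\Omega. \tag{3}$$

If $\phi=\phi^{\le R}$, then for fixed $u$ the function $f_\phi$ is a sum of terms that each depend on at most $R$ labels. For such functions and $q>2$, hypercontractivity [14, Theorem 10.21] gives

$$\|f\|_q\le\big(\sqrt{q-1}\;p_{\min}^{1/q-1/2}\big)^R\,\|f\|_2,\qquad p_{\min}=\min_a p_a .$$

Each $p_a$ has density $d(1-p)^{d-1}$, so $p_{\min}^{-1/2}$ is integrable. Taking $q=2+1/R$, we obtain

$$\mathbb E|f_\phi|^{2+1/R}\le C_R\|\phi\|^{2+1/R}\qquad\text{for }\phi=\phi^{\le R}. \tag{4}$$

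### 2.2 An identity for the entropy

Let $\|\psi\|=1$, and write

$$-\ln w_\psi=-\ln|f_\psi|^2-\ln\frac{N!}{k_0!\cdots k_d!}-\sum_ak_a\ln p_a .$$

By Schur's lemma, $\int w_\psi(k,u)\,du=1/D_N$. The second term therefore has the same average in every state.

The average of the third term is the expectation of the one-particle operator $-\int\sum_a\ln p_a\;u^\dagger|a\rangle\langle a|u\,du$. By symmetry, this operator has an eigenvalue $\alpha_0$ on mode $0$ and a common eigenvalue $\alpha_1$ on the other modes. The density of $p_0$ gives

$$\alpha_0=-(d+1)\,\mathbb E\,p_0\ln p_0=\sum_{i=2}^{d+1}\frac1i,\qquad \alpha_0+d\,\alpha_1=-(d+1)\,\mathbb E\ln p_0=(d+1)\sum_{i=1}^{d}\frac1i .$$

Thus $\alpha_1=\alpha_0+1$. With $\Lambda(z)=|z|^2\ln|z|^2$, we find

$$S_N=N\sum_{i=2}^{d+1}\frac1i-\frac1{D_N}\sum_k\ln\frac{N!}{k_0!\cdots k_d!}, \tag{5}$$

$$\Delta(\psi)=\langle\psi|\hat n|\psi\rangle-\mathbb E\Lambda(f_\psi). \tag{6}$$

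We also need the size of $S_N$. Given $u$, the vector $(k_1,\dots,k_d)$ has covariance $N\Sigma$, with $\det\Sigma=p_0\cdots p_d$. Add to it an independent variable uniform on the unit cube, and compare with a Gaussian. This gives $S_N\le\frac12\mathbb E\ln\det[2\pi e(N\Sigma+I/12)]$. Consequently,

$$S_N\le\frac d2\ln N-L_*+o(1),\qquad L_*=-\frac d2\ln2\pi e-\frac12\,\mathbb E\ln(p_0\cdots p_d). \tag{7}$$

## 3. Collision probability of the modified tomogram

Second moments of Haar-random boson sampling were computed by representation theory in [15, 16]. We derive the form needed here directly, and claim no novelty for the method.

The space $\mathcal H_N\otimes\mathcal H_N$ is the sum of inequivalent irreducible spaces $V_r$, $0\le r\le N$, with highest weights $(2N-r,r,0,\dots,0)$. Let $\Pi_r$ be the projectors onto them. Schur's lemma gives

$$\int\sum_kw_\phi w_\psi\,du=\sum_r\lambda_r\|\Pi_r(\phi\otimes\psi)\|^2,\qquad \lambda_r\dim V_r=\sum_k\|\Pi_r|k,k\rangle\|^2 .$$

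Let $A_a^\dagger$ and $B_a^\dagger$ be the creation operators of the two copies. The highest vector of $V_r$ is

$$T_r=(A_0^\dagger B_1^\dagger-A_1^\dagger B_0^\dagger)^r(A_0^\dagger B_0^\dagger)^{N-r}|0\rangle .$$

The group $SU(2)$ that mixes the two copies commutes with $U(d+1)$. For this group, vectors of $V_r$ have spin $N-r$ and projection zero. The vector $|k,k\rangle$ is a product of vectors with spins $k_a$ and projections zero.

Evaluate in both ways the expectation in $|k,k\rangle$ of a rotation through the angle $\arccos x$, and sum over $k$. In terms of Legendre and Gegenbauer polynomials, the result is

$$\sum_r\lambda_r\dim V_r\,P_{N-r}(x)=\sum_k\prod_aP_{k_a}(x)=C_N^{((d+1)/2)}(x).$$

The connection formula [17, Eq. 18.18.16] shows that $\lambda_r=0$ for odd $r$, and that

$$\lambda_{2s}\dim V_{2s}=(2N-4s+1)\frac{(\frac{d+1}2)_{N-s}\,(\frac d2)_s}{(\frac32)_{N-s}\,s!},$$

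where $(x)_s$ is the rising factorial. The dimension is

$$\dim V_r=(2N-2r+1)\frac{(d+1)_{2N-r}\,(d)_r}{(2N-r+1)!\,r!}.$$

The duplication formula then yields

$$\lambda_{2s}=\frac{(N-s)!}{(1+\frac d2)_{N-s}}\,\frac{(\frac12)_s}{(\frac{d+1}2)_s}\le C\,N^{-d/2}(1+s)^{-d/2}. \tag{8}$$

Since $\mathbb E\,g|f_\phi f_\psi|^2=N^{d/2}\int\sum_kw_\phi w_\psi\,du$, we have

$$\mathbb E\,g|f_\psi|^4\le C\|\psi\|^4 . \tag{9}$$

Jensen's inequality and (7) now give a constant $C_0\ge0$ such that, for all $N$ and all unit vectors,

$$\Delta(\psi)\ge-C_0 . \tag{10}$$

Next we estimate the terms with bounded $r$. Put $\Omega_r=|N-r,r,0,\dots,0\rangle$. The binomial expansion of $T_r$ consists of orthogonal terms, and the term with index $0$ is proportional to $\Omega\otimes\Omega_r$. Relative to that term, the term with index $i$ has squared norm

$$\binom ri\frac{(N-i)!\,(N-r+i)!}{N!\,(N-r)!}\le\binom ri .$$

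Hence $\|\Pi_r(\Omega\otimes\Omega_r)\|^2\ge2^{-r}$. Also $\dim V_r\le D_{2N-r}D_r\le C_rD_N$. Averaging the projector onto $\Omega\otimes\Omega_r$ over the group, we get

$$\|\Pi_r(\phi\otimes\psi)\|^2\le C_rD_N\int|\langle u\Omega|\phi\rangle|^2\,|\langle u\Omega_r|\psi\rangle|^2\,du. \tag{11}$$

For a unit vector $\phi=\psi$, the right side is at most $C_rF(\psi)$, again by Schur's lemma. Splitting the sum over $r$ at any $K\ge1$ and using (8) gives

$$\mathbb E\,g|f_\psi|^4\le C_KF(\psi)+CK^{-d/2}. \tag{12}$$

Now take $\phi=\Omega$, and let $\psi=\chi$ be a unit vector with $\chi=\chi^{>R}$. We have

$$|\langle u\Omega_r|\chi\rangle|^2\le\frac{\langle u\Omega_r|\hat n|u\Omega_r\rangle}{R}\le\frac{r+N(1-p_0)}R,\qquad D_N\int p_0^N(1-p_0)\,du=\frac d{N+d+1}.$$

So (8) and (11) imply $\mathbb E\,g|f_\chi|^2\le C_K/R+CK^{-d/2}$. This tends to zero as $R\to\infty$, uniformly in $N$.

For $A,\delta>0$, the event $|k-Np|>A\sqrt N$ has probability at most $A^{-2}$. Its complement contains at most $(2A+1)^dN^{d/2}$ outcomes. Therefore $\Pr(g<\delta)\le A^{-2}+(2A+1)^d\delta$. By the Cauchy–Schwarz inequality,

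$$\mathbb E|f_\chi|\le\big(\delta^{-1}\,\mathbb E\,g|f_\chi|^2\big)^{1/2}+\Pr(g<\delta)^{1/2}.$$

Choose first $A$ large, then $\delta$ small, and then $R$ large. We obtain a function $\tau(R)\to0$, independent of $N$, such that

$$\mathbb E|f_\chi|\le\tau(R)\|\chi\|\qquad\text{for }\chi=\chi^{>R}. \tag{13}$$

Thus tomograms of high levels have a small overlap with the coherent tomogram.

## 4. Optical tomograms as the limit of many bosons

### 4.1 The limiting tomogram

Use the occupation numbers of modes $1,\dots,d$ to identify $\mathcal H_N$ with the levels at most $N$ of the oscillator space $L^2(\mathbb R^d)$. Then $\Omega$ becomes the vacuum $\chi_0$. The matrix $\mathrm{diag}(1,v)$, with $v\in U(d)$, acts as the passive transformation $\Gamma(v)$.

Up to phases of its rows, which cancel in $f_\psi$, write $u=o_p\,\mathrm{diag}(1,v)$. Here $o_p$ is a measurably chosen real orthogonal matrix with column $0$ equal to $(\sqrt{p_a})$. By invariance of the Haar measure, $v$ is Haar distributed and independent of $p$.

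The vectors $\zeta(a_s)$ with components $\zeta_i(a)=(o_p)_{ai}/\sqrt{p_a}$, $1\le i\le d$, have mean zero and unit covariance. Hence $y_N=N^{-1/2}\sum_s\zeta(a_s)$ tends in distribution to a standard Gaussian vector $y$, whose density we denote by $\gamma$.

For $v=I$ and an occupation state $(n_1,\dots,n_d)$ of level $l$, the function $f$ equals $\sqrt{N^l(N-l)!\,n_1!\cdots n_d!/N!}$ times the coefficient of $t_1^{n_1}\cdots t_d^{n_d}$ in

$$\prod_{s=1}^N\Big(1+\frac{t\cdot\zeta(a_s)}{\sqrt N}\Big)=\exp\Big(t\cdot y_N-\frac{t\cdot t}2+o(1)\Big).$$

For fixed $p$, the error tends to zero in probability, uniformly for bounded complex $t$. The limit is the generating function of the Hermite polynomials. Together with the local limit theorem for the multinomial distribution, this shows the following. For every $\chi$ with finitely many levels, $(g,f_\chi)$ converges in distribution to

$$g=\frac{\gamma(y)}{\sqrt{p_0\cdots p_d}},\qquad f_\chi=\frac{\Gamma(v)\chi}{\chi_0}\Big(\frac y{\sqrt2}\Big), \tag{14}$$

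where $p$, $v$ and $y$ are independent. We use (14) as the definition for $N=\infty$ and all $\chi\in L^2(\mathbb R^d)$. By Fatou's lemma, (9) also holds for $N=\infty$.

Let $h(\chi)$ be the differential entropy of $|\chi|^2$. For unit vectors, set

$$\Delta_\infty(\chi)=\int_{U(d)}h(\Gamma(v)\chi)\,dv-\frac d2\ln\pi e .$$

By (9), this is well defined in $(-\infty,+\infty]$.

For $\chi$ with finitely many levels, identity (6) also holds at $N=\infty$, because $\mathbb E|f_\chi|^2|y|^2=2\langle\chi|\hat n|\chi\rangle+d$. The bound (4) gives uniform integrability. Therefore

$$\lim_{N\to\infty}\Delta(\chi)=\Delta_\infty(\chi). \tag{15}$$

For $d=1$, the inequality $\Delta_\infty\ge0$ is exactly (1).

### 4.2 States saturating the optical inequality

The Hirschman–Beckner relation [5, 6] states that

$$h(\chi)+h(\hat\chi)\ge d\ln\pi e \tag{16}$$

for every unit vector $\chi\in L^2(\mathbb R^d)$ whose two entropies are finite. Here $\hat\chi$ is the unitary Fourier transform. If $\Delta_\infty(\chi)<\infty$, then $h(\Gamma(v)\chi)$ is finite for almost every $v$. Since $\Gamma(-iv)\chi$ is the Fourier transform of $\Gamma(v)\chi$, it follows that $\Delta_\infty\ge0$.

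We need the fact that

$$\Delta_\infty(\chi)=0\ \text{ only for the Glauber coherent states.} \tag{17}$$

The equality cases of (16) have been studied before [18]. Because our limit state will be known only to lie in $L^2$, we give a proof without further assumptions. Its second step uses the two-copy idea of Lieb and Carlen [19].

Suppose that $\chi$ gives equality in (16). We first show that its second moments are finite. For $t\neq0$, consider the two vectors $\chi\cos tx_1$ and $\chi\sin tx_1$, with squared norms $1-\epsilon$ and $\epsilon$. Let $\rho=|\chi|^2$ and $\rho_t=\rho\sin^2(tx_1)/\epsilon$, and let $\mathcal D$ denote relative entropy.

After normalization, the weighted mean of the position entropies of the two vectors is at most $h(\chi)-\epsilon\,\mathcal D(\rho_t\|\rho)$.

Their unnormalized momentum densities add up to $\bar\sigma=(\sigma_++\sigma_-)/2$, where $\sigma_\pm$ are the translates of $|\hat\chi|^2$ by $\pm t$ along the first axis. By concavity, their mean momentum entropy exceeds $h(\hat\chi)$ by at most

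$$\frac12\sum_\pm\mathcal D(\sigma_\pm\|\bar\sigma)\le\int\frac{(\sigma_+-\sigma_-)^2}{4\bar\sigma}\le\int(\sqrt{\sigma_+}-\sqrt{\sigma_-})^2\le4\epsilon .$$

All these entropies are finite, since each density is bounded by a multiple of $\rho$ or $\bar\sigma$. Applying (16) to both vectors gives $\mathcal D(\rho_t\|\rho)\le4$.

Choose $K$ so that the set $|x_1|>K$ has $\rho$-probability at most $e^{-10}$. Its $\rho_t$-probability is then at most $(4+\ln2)/10<1/2$. Thus $\epsilon\le2t^2K^2$. Letting $t\to0$, Fatou's lemma gives $\int x_1^2\rho\le2K^2$. The same argument applies to every coordinate of $\chi$ and of $\hat\chi$.

Now consider the state

$$\chi\Big(\frac{x+x'}{\sqrt2}\Big)\,\chi_0\Big(\frac{x-x'}{\sqrt2}\Big),$$

with positions $X,X'$ and momenta $P,P'$. Writing $H$ for differential entropy, we have $H(X,X')+H(P,P')=2d\ln\pi e$. The commuting pair $(X,P')$ is distributed according to the Husimi function of $\chi$. This density and its marginals are bounded and have finite second moments, so their entropies are finite.

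Apply (16) to the conditional wave functions at fixed $X$ and at fixed $P'$:

$$H(X'|X)+H(P'|X)\ge d\ln\pi e,\qquad H(X|P')+H(P|P')\ge d\ln\pi e .$$

The left sides add up to $2d\ln\pi e-2I(X;P')$, where $I$ is the mutual information. Hence $X$ and $P'$ are independent.

The Husimi function has the form $e^{-|z|^2}|\Phi(z)|^2$ with $\Phi$ entire. Independence of the real and imaginary parts of $z$ gives $\mathrm{Im}\,\partial_i\partial_l\ln\Phi=0$ wherever $\Phi\ne0$.

If $\Delta_\infty(\chi)=0$, this conclusion applies to $\Gamma(v)\chi$ for almost every $v$. Choose $v$ so that it also applies to $\Gamma(e^{i\pi/4}v)\chi$. The extra phase multiplies the second derivatives by $\pm i$, so their real parts vanish too. Then $\ln\Phi$ is affine, which proves (17).

### 4.3 Truncated entropies

For $\kappa\ge0$ and $N\le\infty$, define

$$L^N_\kappa(\psi)=\mathbb E\,|f_\psi|^2\ln\big(g|f_\psi|^2+\kappa\big).$$

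This quantity increases with $\kappa$. For unit vectors and $t>0$,

$$L_0^N(\psi)=\frac d2\ln N-\bar S(\psi),\qquad L_0^\infty(\chi)=L_*-\Delta_\infty(\chi), \tag{18}$$

$$L^N_\kappa(\sqrt t\,\psi)=t\ln t+t\,L^N_{\kappa/t}(\psi). \tag{19}$$

For $\kappa>0$ and $\|\phi\|,\|\psi\|\le1$, the following bounds hold uniformly in $N\le\infty$:

$$|L^N_\kappa(\psi)|\le C_\kappa\|\psi\|^2,\qquad \big|L^N_\kappa(\phi+\psi)-L^N_\kappa(\phi)-L^N_\kappa(\psi)\big|\le C_\kappa\big(\mathbb E|f_\phi f_\psi|\big)^{1/2}. \tag{20}$$

The first bound follows from (9) and $\ln\kappa\le\ln(x+\kappa)\le\ln\kappa+x/\kappa$.

For the second, apply the mean value theorem to the integrand, taking the smaller of $f_\phi$ and $f_\psi$ as the increment. The difference of the integrands is at most

$$C_\kappa|f_\phi f_\psi|\,\big[1+g(|f_\phi|^2+|f_\psi|^2)\big]^{1/2}.$$

The Cauchy–Schwarz inequality and (9) then give the claim.

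In particular, $L_\kappa^N$ is continuous on the unit ball, uniformly in $N$. For $\chi$ with finitely many levels, the integrands are uniformly integrable by (4) and $\mathbb E g\le C$. Therefore $L_\kappa^N(\chi)\to L_\kappa^\infty(\chi)$.

## 5. Tomographic entropy near coherent states

We now obtain an estimate that holds for every $N$. Rotate the unit vector $\psi$ so that $\langle\Omega|\psi\rangle=\sqrt{F(\psi)}$, and call such a vector *centered*. Since this overlap is maximal, the component at level one vanishes. Thus

$$\psi=\sqrt{1-\epsilon}\,\Omega+\sqrt\epsilon\,\phi,\qquad \epsilon=1-F(\psi),$$

where $\phi$ is a unit vector at levels two and higher. With $\eta=\epsilon/(1-\epsilon)$ and $z=\sqrt\eta\,f_\phi$,

$$\mathbb E\Lambda(f_\psi)=\ln(1-\epsilon)+(1-\epsilon)\,\mathbb E\Lambda(1+z). \tag{21}$$

Taylor's formula at zero and the growth of $\Lambda$ at infinity give, for all complex $z$,

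$$\Lambda(1+z)\le\mathrm{Re}(2z+z^2)+2|z|^2+\Xi(z),\qquad \Xi(z)=|z|^2\big(\ln_+|z|^2+C\min(1,|z|)\big).$$

The first term has mean zero by (3). The same cancellation is used in the local analysis of Strichartz inequalities [20].

To control $\Xi$, we use the following inequality, valid for $2<q\le3$:

$$\Xi(z'+z'')\le|z''|^2\ln_+|z''|^2+C_1|z''|^2+C_q|z'|^q. \tag{22}$$

It is essential that $C_1$ does not depend on $q$.

If $|z''|\le|z'|$, the left side is at most $\Xi(2z')\le C_q|z'|^q$. Otherwise it is at most

$$|z''|^2\ln_+|z''|^2+3|z'||z''|\ln_+|z''|^2+C|z''|^2 .$$

The middle term is at most $3|z''|^2$ unless $1<|z''|<|z'|\ln|z''|^2$. In that case $\ln|z''|^2\le4|z''|^{1/2}$ implies $1<|z''|\le16|z'|^2$. The middle term is then at most $3|z'|^2\ln^2(256|z'|^4)\le C_q|z'|^q$. This proves (22).

Write $\phi=\phi^{\le R}+\sigma\chi$, where $\chi=\chi^{>R}$ is a unit vector and $0\le\sigma\le1$. If $\sigma=0$, the terms containing $\chi$ are omitted. Apply (22) to this decomposition with $q=2+1/R$. By (4), (6) and (21),

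$$\frac{\Delta(\psi)}\epsilon\ge1+\sigma^2\Big[\langle\chi|\hat n|\chi\rangle-\mathbb E|f_\chi|^2\ln_+(\eta|f_\chi|^2)-C_1-2\Big]-C_R\,\eta^{1/(2R)}. \tag{23}$$

Here we used $-\ln(1-\epsilon)\ge\epsilon$ and $\langle\phi|\hat n|\phi\rangle\ge2(1-\sigma^2)+\sigma^2\langle\chi|\hat n|\chi\rangle$.

For $\eta\le e^{-K}$ and any complex $b$,

$$|b|^2\ln_+(\eta|b|^2)\le\Lambda(b)-K|b|^2+|b|^2\ln_+\frac{e^K}{|b|^2}\le\Lambda(b)-K|b|^2+e^{K/2}|b| .$$

By (6), (10) and (13), the bracket in (23) is therefore at least $K-C_0-e^{K/2}\tau(R)-C_1-2$. Take $K=C_0+C_1+3$, and fix $R$ so that $e^{K/2}\tau(R)\le1$. The bracket is then nonnegative.

We conclude that there is $\epsilon_0>0$, depending only on $d$, such that for all $N$

$$\Delta(\psi)\ge\tfrac12\big(1-F(\psi)\big)\qquad\text{whenever }1-F(\psi)\le\epsilon_0. \tag{24}$$

## 6. Sharp inequality for modified spin tomograms

### 6.1 Large spins and many bosons

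It remains to show that states of nearly minimal entropy are close to coherent states. We follow the concentration–compactness method [21]. Define

$$M(\kappa)=\limsup_{N\to\infty}\ \sup_{\|\psi\|=1}L_\kappa^N(\psi),\qquad M=\lim_{\kappa\downarrow0}M(\kappa).$$

Jensen's inequality gives $L_\kappa^N(\psi)\le\ln(\mathbb E\,g|f_\psi|^4+\kappa)$, so $M<\infty$ by (9). Also $M\ge L_*$ by (7) and (18).

Consider any sequence with $N\to\infty$, unit vectors $\psi_N\in\mathcal H_N$ and numbers $0\le\kappa_N\to0$, such that

$$L^N_{\kappa_N}(\psi_N)\to\ell\ge L_* .$$

The same Jensen inequality keeps $\mathbb E\,g|f_{\psi_N}|^4$ away from zero. By (12), $F(\psi_N)$ also stays away from zero.

The functionals $L_\kappa^N$ are rotation invariant, so we may assume that each $\psi_N$ is centered. Pass to a subsequence converging weakly to $\chi\in L^2(\mathbb R^d)$. Then $\mu=\|\chi\|^2>0$, and $\chi$ has no component at level one. Put $\nu=1-\mu$.

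Fix $\kappa>0$ and $R$, and split $\psi_N^{>R}$ once more at a level $R'>R$. For any $A>0$, the estimates (4) and (13) give

$$\limsup_N\mathbb E\big|f_{\psi_N^{\le R}}\,f_{\psi_N^{>R}}\big|\le\|\chi^{>R}\|+A\,\tau(R')+C_RA^{-1/(2R)}.$$

The first term accounts for the levels between $R$ and $R'$. The other two account for the levels above $R'$, according to whether $|f_{\psi_N^{\le R}}|$ is below or above $A$.

Let $R'\to\infty$ and then $A\to\infty$. Since $\kappa_N\le\kappa$ for large $N$, inequality (20) yields

$$\ell\le L_\kappa^\infty(\chi^{\le R})+\limsup_NL_\kappa^N(\psi_N^{>R})+C_\kappa\|\chi^{>R}\|^{1/2}. \tag{25}$$

We have $\|\psi_N^{>R}\|^2\to\nu_R:=1-\|\chi^{\le R}\|^2$, and $\nu_R\downarrow\nu$ as $R\to\infty$. If $\nu>0$, the middle term of (25) is at most $\nu_R\ln\nu_R+\nu_RM(2\kappa/\nu)$, by (19). If $\nu=0$, it is at most $C_\kappa\nu_R$, by (20).

Let $R\to\infty$, and then let $\kappa\downarrow0$ using monotone convergence. By (18) and (19),

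$$\ell\le\mu\big[L_*-\Delta_\infty(\chi/\sqrt\mu)\big]+\nu M+\mu\ln\mu+\nu\ln\nu. \tag{26}$$

We apply (26) twice. First, a diagonal choice gives a sequence with $\ell=M$. Since $\Delta_\infty\ge0$ and $\mu>0$, inequality (26) forces $M=L_*$.

Second, take any sequence with $N\to\infty$ and $\limsup\Delta(\psi_N)\le0$, and put $\kappa_N=0$. By (7) and (18), it has a subsequence with $\ell\ge L_*$. Then (26) becomes

$$0\le-\mu\,\Delta_\infty(\chi/\sqrt\mu)+\mu\ln\mu+\nu\ln\nu .$$

All three terms are nonpositive, so $\mu=1$ and $\Delta_\infty(\chi)=0$. By (17), $\chi$ is a Glauber state. It has no component at level one, so it is the vacuum. Hence $F(\psi_N)\to1$ along a subsequence.

It follows that there are $N_0\ge2$ and $c_1>0$ such that $\Delta(\psi)\ge c_1$ whenever $N\ge N_0$ and $1-F(\psi)>\epsilon_0$. Combining this with (24) and (5), and taking $c=\min(1/2,c_1)$, we obtain the main result.

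**For every $d\ge1$ there are $N_0$ and $c>0$ such that, for all $N\ge N_0$ and all unit vectors $\psi\in\mathcal H_N$,**

$$\bar S(\psi)\ \ge\ N\sum_{i=2}^{d+1}\frac1i-\frac1{D_N}\sum_k\ln\frac{N!}{k_0!\cdots k_d!}+c\,\big(1-F(\psi)\big). \tag{27}$$

Coherent states give equality, and the case $d=1$ is (2). By (15), the limit $N\to\infty$ of (27) with $d=1$ gives (1) for every finite superposition of photon-number states.

The equality $M=L_*$ also shows that (7) is asymptotically exact. For spins, the minimum is therefore $\frac12\ln(4\pi j/e)+o(1)$.

For mixed states, concavity gives $\bar S(\rho)\ge S_N$ when $N\ge N_0$. Any vector in the range of $\rho$ occurs in some decomposition of $\rho$ into pure states. For $N\ge2$, every two-dimensional subspace contains vectors that are not coherent. So equality holds only for pure coherent states.

For $N\ge N_0$, the mutual information between an ensemble of states and the record $(k,u)$ is thus at most $\ln D_N-S_N$. The uniform ensemble of coherent states attains this value.

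### 6.2 Spin one

For $j=1/2$ all pure states are coherent. For $j=1$, every pure state is, up to a rotation and a phase,

$$\cos\alpha\,|1\rangle+\sin\alpha\,|-1\rangle,\qquad 0\le\alpha\le\pi/4 .$$

Put $a=\sin2\alpha$, $b=\cos2\alpha$ and $G(x)=x-\ln(1+x)$.

The contribution of $m=1$ is, up to normalization, the Wehrl entropy computed in [22]. We have $w(1,\vec n)=(1+a)q_+q_-$, where $q_\pm=(1+\vec n\cdot\vec\omega_\pm)/2$. The unit vectors $\vec\omega_\pm$ satisfy

$$t:=\frac{1+\vec\omega_+\cdot\vec\omega_-}2=\frac{1-a}{1+a}.$$

Averaging around $\vec\omega_+$ replaces $q_-$ by $tq_++(1-t)(1-q_+)$, and $q_+$ is uniform on $[0,1]$. The contribution is therefore

$$-\frac13\ln(1+a)+\frac{(1+a)(5-t)}{18}=\frac29+\frac13G(a).$$

The projection $m=-1$ gives the same value.

For $m=0$, we have $w(0,\vec n)=\frac12\sin^2\vartheta\,(1-a\cos2\varphi)$ in spherical coordinates. The azimuthal mean of $(1-a\cos2\varphi)\ln(1-a\cos2\varphi)$ equals $1-b+\ln\frac{1+b}2$. This contribution is therefore $\frac29+\frac13G(b)$, and altogether

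$$\bar S=\frac23+\frac23G(a)+\frac13G(b),\qquad a^2+b^2=1 .$$

The derivative with respect to $a^2$ is $\frac1{3(1+a)}-\frac1{6(1+b)}$, which is positive for $a<1$. The minimum $1-\frac13\ln2$ is attained only at $a=0$, that is, on coherent states. This is the value given by (2).

## 7. Conclusions

The following results have been obtained.

- For all sufficiently large spins, coherent states are the only minimizers of the direction-averaged tomographic entropy. The minimum is explicit, and the remainder in (2) is linear in the infidelity with a constant independent of $j$.
- The same holds for $N$ bosons in any fixed number of modes, once $N$ is large. The optical inequality (1) of [4] is the limit of the two-mode case.
- For every $N$, the inequality holds in a neighborhood of the coherent states whose size does not depend on $N$. For $j=1/2$ and $j=1$, coherent states are the global minimizers.
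- We expect coherent states to be global minimizers for every spin. This is not proved here for $3/2\le j<j_0$, and the argument gives no numerical value of $j_0$.
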